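# A short proof of Pouchin's theorem on the Higgs algebra of the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pouchin showed that the Higgs algebra of $\mathbb P^1$ is a completion of the Drinfeld positive half of $U(\widehat{\mathfrak{sl}}_2)$, and that it has a semicanonical basis. We give a short, self-contained proof of both statements. All the relations follow from one exchange identity. Existence and uniqueness of the basis, and bijectivity of the map, then follow from one triangular matrix.

## 1. The theorem

Sheaves live on $\mathbb P^1_{\mathbb C}$. Functions and algebras have coefficients in a field $K$ of characteristic zero, with the discrete topology. Recall that every coherent sheaf is a direct sum of line bundles $\mathcal O(n)$ and torsion sheaves $\mathcal O/\mathfrak m_p^l$.

### The Higgs algebra

A *Higgs sheaf* is a pair $M=(F,f)$ with $F$ coherent and $f:F\to F(-2)$. Its *weight* is $(\operatorname{rk}F,\deg F)$. Let $\Lambda_\alpha$ be the stack of Higgs sheaves of weight $\alpha$ with $f$ nilpotent. It is the union of the open substacks of finite type $\Lambda^N_\alpha$, $N\ge0$, on which all line bundle summands of $F$ have degree at least $-N$. This condition says that $F(N)$ is globally generated.

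Let $A_\alpha$ be the space of functions on $\Lambda_\alpha$ that are constructible on every $\Lambda_\alpha^N$. Then $A=\bigoplus_\alpha A_\alpha$ is an associative algebra under the usual convolution [Jo]:
$$(gg')(M)=\int_{M'\subset M} g(M/M')\,g'(M')\,d\chi .$$
Let $I_N\subset A$ consist of the functions vanishing on $\Lambda^N_\alpha$ for all $\alpha$. These subspaces define a complete Hausdorff topology on each $A_\alpha$. Global generation passes to quotients, and $\Lambda^N_{(r,d)}$ is empty for $d<-rN$. Hence
$$I_N\text{ is a right ideal, and it contains }A_{(r,d)}\text{ whenever }d<-rN. \tag{1}$$
On $\Lambda^N_\alpha$, the torsion length and the degrees of line bundle summands are bounded above, and subsheaves inherit these bounds. Subobjects of a fixed weight $\beta$ therefore lie in a single $\Lambda^{N'}_\beta$. So the product is well defined and continuous.

Let $1_\alpha\in A_\alpha$ be the characteristic function of the locus $f=0$. The *Higgs algebra* $\mathcal H$ is the closure, in each weight, of the subalgebra generated by the $1_{(0,d)}$ for $d\geq 1$ and the $1_{(1,n)}$ for $n\in\mathbb Z$. For an irreducible component $Z$ of $\Lambda_\alpha$, write $\rho_Z(g)$ for the generic value of $g$ on $Z$.

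### The enveloping algebra

Let $U$ be the enveloping algebra of the Lie subalgebra of $\mathfrak{sl}_2[t^{\pm1}]$ with basis $e_n=e\otimes t^n$ ($n\in\mathbb Z$) and $h_k=h\otimes t^k$ ($k\ge1$). Its defining relations are
$$[h_k,h_l]=0,\qquad [h_k,e_n]=2e_{n+k},\qquad [e_n,e_m]=0. \tag{2}$$
Give $e_n$ weight $(1,n)$ and $h_k$ weight $(0,k)$. Let $\widehat U_\gamma$ be the completion of $U_\gamma$ with respect to the subspaces $\sum_{\deg\alpha<-N}U_\alpha U_{\gamma-\alpha}$, and put $\widehat U=\bigoplus_\gamma\widehat U_\gamma$. Define $P_d\in U$ by
$$\sum_{d\ge0}P_dz^d=\exp\Big(\sum_{k\ge1}h_k\frac{z^k}{k}\Big).$$

**Theorem** (Pouchin [Po, Theorem 5.1]).

1. *There is an isomorphism of graded topological algebras $\psi:\mathcal H\to\widehat U$ with*
$$\psi(1_{(0,d)})=P_d,\qquad \psi(1_{(1,n)})=\sum_{m\ge0}e_{n-m}P_m .$$
2. *For each irreducible component $Z$ of $\Lambda_\alpha$ there is a unique $b_Z\in\mathcal H_\alpha$ with $\rho_{Z'}(b_Z)=\delta_{Z,Z'}$ for all components $Z'$. These elements form a topological basis: all sums $\sum_Z c_Zb_Z$ converge, and each element of $\mathcal H_\alpha$ has exactly one such expansion.*

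We have adjusted the printed statement in two ways, both necessary.

* The closure and the word "topological" are implicit in [Po], where $b_Z$ is constructed as a limit. They are needed because $\widehat U_{(1,0)}$ has uncountable dimension.
* The formula $P_d=\sum_{\lambda\vdash d}\prod_i h_{\lambda_i}$ in [Po] omits the usual factors $1/z_\lambda$. By (4) below,
$$1_{(0,2)}1_{(1,n)}=1_{(1,n)}1_{(0,2)}+2\cdot 1_{(1,n+1)}1_{(0,1)}+3\cdot1_{(1,n+2)}.$$
With $P_2=h_1^2+h_2$, the images of the two sides would contain $e_{n+2}$ with coefficients $6$ and $3$.

## 2. Previous work and what is new

Semicanonical bases were introduced for quivers by Lusztig [Lu]. The only proof of the theorem that I know is the original one [Po, §§2–5], which runs as follows.

* The irreducible components are deduced from Laumon's theorem on torsion sheaves [La, Theorem 3.3.13].
* Three families of relations are proved by three separate arguments. The last is a case analysis on the rank of $f$ and on ranges of degrees.
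* The relations are used to straighten monomials.
* The $b_Z$ are built by three successive inductive corrections, for torsion sheaves, bundles and mixed sheaves.
* The algebra is identified by restricting to $f=0$ and applying the structure theorem for the Hall algebra of $\mathbb P^1$, due to Kapranov, Baumann–Kassel and Schiffmann [Ka, BK, Sc].

Recent related work concerns Borel–Moore homology rather than constructible functions. Diaconescu, Porta, Sala, Schiffmann and Vasserot [DPSSV] compute the cohomological Hall algebra of the same stack, using the derived McKay correspondence and Yangians. Yuan [Yu] relates Eisenstein sheaves to the top homology of the nilpotent cone.

The present proof differs from the original in two main ways.

1. **One identity gives all the relations** (Lemma 1). It holds in all ranks, because the value of either side at a Higgs sheaf is an explicit, visibly symmetric Laurent polynomial. It yields a homomorphism $\Phi:U\to\mathcal H$ directly.
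2. **Each nilpotent Higgs sheaf is labelled by a PBW monomial of $U$.** The labels index the irreducible components (Lemma 3). A single induction shows that $\Phi$ is triangular for this labelling, at every point rather than only generically (Lemma 4).

The Hall algebra theorem, Laumon's theorem, the case analysis, the straightening and the inductive corrections are no longer needed. No result of [Po] is assumed. Besides the formalism of stacks and constructible functions, we use only the splitting of sheaves on $\mathbb P^1$, Riemann–Roch with Serre duality, the PBW theorem, and the equality $\chi(Y)=\chi(Y^{\mathbb T})$ for a torus $\mathbb T$ acting on a variety $Y$.

Several ingredients are borrowed. The condition $(\operatorname{im}f)(2)\subset G\subset\ker f$, the separation of bundle and torsion parts, and the use of kernels and of line subbundles of maximal degree all appear in [Po]. Lemma 1 is a Higgs analogue of the functional equation of Eisenstein series as used in [Ka]. Torus localization is a standard tool for Hall algebras. For the description of components by Jordan types, compare Bozec [Bo].

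## 3. The exchange identity

Put $X_a(z)=\sum_n1_{(a,n)}z^n$ for $a\ge0$. In particular, $X_0(z)$ is a power series with constant term $1$.

**Lemma 1.** *For all $a,b\ge0$,*
$$(1-z/w)^{2b}\,X_a(z)X_b(w)=(1-w/z)^{2a}\,X_b(w)X_a(z).$$

*Proof.* Evaluate at $M=(F,f)$ of rank $a+b$. Let $B=(\operatorname{im}f)(2)\subset F$ have rank $s$ and degree $i$. A subsheaf $G\subset F$ is a subobject with zero Higgs field on both $G$ and $F/G$ exactly when $B\subset G\subset\ker f$. So both sides vanish unless $B\subset\ker f$, which we now assume.

Put $C=\ker f/B$ and $D=G/B$. Since $F/\ker f\cong B(-2)$, the sheaf $C$ has rank $a+b-2s$, and
$$\big(X_a(z)X_b(w)\big)(M)=z^{i-2s}w^{i}\int_{D\subset C,\ \operatorname{rk}D=b-s}z^{\deg C/D}\,w^{\deg D}\,d\chi .$$

Write $C=\bigoplus_{j=1}^{a+b-2s}\mathcal O(n_j)\oplus\bigoplus_k\mathcal O/\mathfrak m_{p_k}^{l_k}$. The torus that rescales the summands acts on each Quot scheme of $C$. Its fixed points are the direct sums of subsheaves of the summands. We may therefore integrate one summand at a time.

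* The sheaf $\mathcal O/\mathfrak m_p^l$ has one subsheaf of each length $0,\dots,l$. These contribute $z^l+z^{l-1}w+\dots+w^l$.
* The zero subsheaf of $\mathcal O(n)$ contributes $z^n$.
* The subsheaves of $\mathcal O(n)$ of colength $m$ form a $\mathbb P^m$. Together they contribute $\sum_{m\geq 0}(m+1)z^mw^{n-m}=w^n(1-z/w)^{-2}$.

The third option occurs for exactly $b-s$ summands. So the left side of the lemma takes the value
$$(zw)^{i-2s}(z-w)^{2s}\,\prod_k\big(z^{l_k}+z^{l_k-1}w+\dots+w^{l_k}\big)\sum_{|J|=b-s}\ \prod_{j\notin J}z^{n_j}\prod_{j\in J}w^{n_j}, \tag{3}$$
where $J\subset\{1,\dots,a+b-2s\}$. Replacing $J$ by its complement shows that (3) is unchanged when $(a,z)$ and $(b,w)$ are exchanged. ∎

**Lemma 2.** *There is a graded algebra homomorphism $\Phi:U\to\mathcal H$ such that*
$$\Phi(P_d)=1_{(0,d)},\qquad \sum_{m\ge0}\Phi(e_{n-m}P_m)=1_{(1,n)},\qquad \Phi(e_n)(\mathcal O(n),0)=1 .$$

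*Proof.* Write $T=X_0$ and $V=X_1$. By Lemma 1 for $(a,b)=(0,0)$, the coefficients of $T$ commute. Define commuting elements $H_k\in\mathcal H$, and elements $E_n\in\mathcal H$, by
$$T(z)=\exp\Big(\sum_{k\geq 1} H_k\frac{z^k}{k}\Big),\qquad E(z)=\sum_nE_nz^n=V(z)T(z)^{-1}.$$
By (1), a product lies in $I_N$ as soon as some initial segment of it has weight $(r,d)$ with $d<-rN$. So every coefficient of $E(z)$, and of the products below, is a finite sum modulo each $I_N$. These sums therefore converge and can be regrouped freely.

Lemma 1 for $(a,b)=(0,1)$ gives
$$T(z)^{-1}V(w)T(z)=(1-z/w)^2\,V(w). \tag{4}$$
The same holds with $E(w)$ in place of $V(w)$, because $T(w)$ commutes with $T(z)$. Thus $E(w)$ is an eigenvector of $\exp\big(-\sum_k\operatorname{ad}(H_k)z^k/k\big)$ with eigenvalue $(1-z/w)^2$. Taking logarithms as power series in $z$ gives $[H_k,E(w)]=2w^{-k}E(w)$, that is, $[H_k,E_n]=2E_{n+k}$.

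By (4) again,
$$E(z)E(w)=(1-z/w)^2\,V(z)V(w)\,T(z)^{-1}T(w)^{-1}.$$
The right side is symmetric in $z$ and $w$, by Lemma 1 for $(a,b)=(1,1)$. So the $E_n$ commute.

We have checked the relations (2), so $e_n\mapsto E_n$, $h_k\mapsto H_k$ defines a homomorphism $\Phi$. The first two formulas are the definition of the $H_k$ and the identity $V(z)=E(z)T(z)$. A line bundle has no nonzero torsion subsheaf, so $E_n$ and $1_{(1,n)}$ agree on it. This gives the third formula. ∎

## 4. The word of a Higgs sheaf

Order the *letters* $e_n$ and $P_d$ by
$$\cdots<e_{-1}<e_0<e_1<\cdots<P_1<P_2<\cdots .$$
A *word* is a finite weakly increasing sequence of letters. The $P_d$ with $d\geq1$ freely generate $K[h_1,h_2,\dots]$, so by PBW the words form a basis of $U$.

Let $W_\alpha$ be the set of words of weight $\alpha$, and let $W^N_\alpha$ be the finite subset of words containing no $e_n$ with $n<-N$. Order $W_\alpha$ lexicographically, **reading from the right**. A nonempty word has nonzero weight, so no word in $W_\alpha$ is a proper suffix of another.

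Let $M=(F,f)$ be a nilpotent Higgs sheaf, and let $\tau\subset F$ be the torsion subsheaf, which is a subobject. Write $F/\tau\cong\bigoplus_{j=1}^r\mathcal O(n_j)$ with $n_1\le\dots\le n_r$. Let $d_1\ge\dots\ge d_k>0$ be the lengths of the nonzero quotients $\ker(f^j|_\tau)/\ker(f^{j-1}|_\tau)$. They record the Jordan type of $f|_\tau$. The *word of $M$* is
$$e_{n_1}\cdots e_{n_r}\,P_{d_k}\cdots P_{d_1}.$$
Let $S_v$ be the locus of Higgs sheaves with word $v$. By definition,
$$\Lambda^N_\alpha=\bigsqcup_{v\in W^N_\alpha}S_v. \tag{5}$$

**Lemma 3.** *The map $v\mapsto\overline{S_v}$ is a bijection from $W_\alpha$ to the set of irreducible components of $\Lambda_\alpha$.*

*Proof.* Let $\alpha$ have rank $r$. Since (5) is a finite disjoint union, it suffices to show that each $S_v$ is constructible and irreducible of dimension $-r^2$.

The word $v$ specifies a bundle $\mathcal V$ of rank $r$ and the conjugacy class of a nilpotent $l\times l$ matrix $y$. Fix $y$, and let $\mathfrak c$ be the algebra of matrices commuting with it. Trivialize $\mathcal V$ and $\mathcal O(-2)$ over $\mathbb A^1$. For $x\in\mathfrak c$, let $\tau_x$ be the torsion sheaf on $\mathbb A^1$ given by $\mathbb C^l$ with the coordinate acting as $x$. Then $y$ is a Higgs field on $\tau_x$, and $\operatorname{Hom}(\mathcal V,\tau_x(-2))=\mathbb C^{rl}$. We obtain a morphism
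$$\pi:\ Y=\mathfrak c\times\operatorname{Hom}(\mathcal V,\mathcal V(-2))\times\mathbb C^{rl}\longrightarrow\Lambda_\alpha,\qquad
(x,f_1,f_2)\longmapsto\Big(\mathcal V\oplus\tau_x,\ \begin{pmatrix}f_1&0\\ f_2&y\end{pmatrix}\Big).$$
These fields are nilpotent, since $y$ is nilpotent and $\operatorname{Hom}(\mathcal V,\mathcal V(-2m))=0$ for large $m$.

The image of $\pi$ is the open subset of $S_v$ where $F$ is locally free at $\infty$. Its translates under $SL_2$ cover $S_v$. So $S_v$ is the image of $SL_2\times Y$, and is therefore constructible and irreducible.

The fibre of $\pi$ over a point $(F,f)$ of its image consists of a member of the family together with an isomorphism to $(F,f)$. This amounts to three independent choices:

* a basis of $H^0(\tau)$ in which $f$ has matrix $y$;
* an isomorphism $\mathcal V\cong F/\tau$;
* a splitting of $F\to F/\tau$.

So every nonempty fibre is isomorphic to $\mathfrak c^\times\times\operatorname{Aut}\mathcal V\times\mathbb C^{rl}$. Subtracting its dimension from $\dim Y$ gives
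$$\dim S_v=\dim\operatorname{Hom}(\mathcal V,\mathcal V(-2))-\dim\operatorname{End}\mathcal V=-r^2,$$
by Serre duality and Riemann–Roch. ∎

For a word $v$, put $c_v=\prod_n m_n!$, where $m_n$ is the number of occurrences of $e_n$ in $v$.

**Lemma 4.** *If $u\ge v$ in $W_\alpha$, then $\Phi(u)$ takes the constant value $c_v\delta_{u,v}$ on $S_v$.*

*Proof.* We use induction on the length of $v$. The empty word is trivial. Otherwise let $u'$ and $v'$ be $u$ and $v$ with their last letters removed. Take $M=(F,f)\in S_v$, with $\tau$, $n_j$ and $d_j$ as above. Since $u\geq v$, the last letter of $u$ is at least that of $v$, and if they are equal then $u'\ge v'$.

*Suppose $u=u'P_d$.* Then $\Phi(u)(M)$ is the integral of $\Phi(u')(M/G)$ over the subsheaves $G\subset\ker(f|_\tau)$ of length $d$. This kernel has length $d_1\le d$, where $d_1=0$ if $\tau=0$.

If $d>d_1$, then $u\neq v$ and there is no such $G$. If $d=d_1$, the only choice is $G=\ker(f|_\tau)$. The quotient has word $v'$, and the induction hypothesis applies.

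*Suppose $u=u'e_n$.* Then $v$ ends in $e_{n_r}$ with $n_r\le n$, so $F$ is a vector bundle. Its subobjects of weight $(1,n)$ are isomorphic to $(\mathcal O(n),0)$. By Lemma 2, $\Phi(u)(M)$ is the integral of $\Phi(u')(M/G)$ over the subsheaves $G\cong\mathcal O(n)$ killed by $f$. The last condition is automatic, because $\operatorname{Hom}(\mathcal O(n),F(-2))=0$.

If $n>n_r$, then $u\neq v$ and there is no such $G$. If $n=n_r$, these subsheaves form a $\mathbb P^{m_n-1}$. Each is a direct summand of the bundle $F$, so each quotient has word $v'$. By induction the integral equals $m_nc_{v'}\delta_{u',v'}=c_v\delta_{u,v}$. ∎

## 5. Proof of the theorem

Consider the right ideal $J_N=\sum_{n<-N}e_nU$. Since the $e_n$ commute, $J_N\cap U_\alpha$ is spanned by the words outside $W^N_\alpha$. In particular, $J_N$ contains $U_{(r,d)}$ whenever $d<-rN$. So for $\gamma$ of rank $r$,
$$\sum_{\deg\alpha<-rN}U_\alpha U_{\gamma-\alpha}\ \subset\ J_N\cap U_\gamma\ \subset\ \sum_{\deg\alpha<-N}U_\alpha U_{\gamma-\alpha}.$$
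Hence
$$\widehat U_\alpha=\varprojlim_N\ U_\alpha/(J_N\cap U_\alpha),$$
and the $N$-th quotient has the finite basis $W^N_\alpha$. This finiteness, together with $e_nJ_N\subset J_N$ and $h_kJ_{N+k}\subset J_N$, also shows that the product extends continuously to $\widehat U$.

By (1), $\Phi(J_N)\subset I_N$. So $\Phi$ extends to a continuous homomorphism $\widehat U\to\mathcal H$. By Lemma 2 its image contains the generators of $\mathcal H$, and is therefore dense.

By Lemma 3, taking generic values on all components defines a map
$$\rho:\mathcal H_\alpha\to K^{W_\alpha}.$$
The coordinates indexed by $W^N_\alpha$ vanish on $I_N$, by (5). So $\rho$ is continuous for the product topology, and $\rho\Phi$ induces compatible maps
$$U_\alpha/(J_N\cap U_\alpha)\longrightarrow K^{W^N_\alpha}.$$
By Lemma 4, each of these is given by a finite triangular matrix with nonzero diagonal entries $c_v$, so it is bijective. In the limit, $\theta=\rho\Phi:\widehat U_\alpha\to K^{W_\alpha}$ is a topological isomorphism.

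Put $\psi=\theta^{-1}\rho$. It is continuous and satisfies $\psi\Phi=\mathrm{id}$. So $\Phi\psi$ is the identity on the dense subspace $\Phi(\widehat U_\alpha)$, and hence on all of $\mathcal H_\alpha$. Thus $\psi=\Phi^{-1}$ is an isomorphism of topological algebras. Its values on the generators are given by Lemma 2. This proves part 1.

It follows that $\rho=\theta\psi:\mathcal H_\alpha\to K^{W_\alpha}$ is a topological isomorphism too. This is part 2, with the $b_Z$ being the preimages of the coordinate vectors. ∎
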